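# The exact consistency threshold of $\mathbb L_2$-boosting on the generalized Hoeffding decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the two-step boosting estimator of Champion, Chastaing, Gadat and Prieur is consistent. Let $p$ be the number of inputs, $B$ a bound on the $\ell_1$ norm of the coefficients, and $1/\kappa$ a lower bound on the eigenvalues of the pairwise Gram matrices. For noise of finite variance, the estimator is consistent when $\kappa B^2\log(eB)\log p=o(n)$, and no stopping rule improves this condition. The pointwise median of three runs is consistent when $\kappa B^2\log p=o(n)$, and no estimator improves that condition. In particular, the original restriction $\vartheta<\xi/2$ becomes $\vartheta<\xi$, which is optimal.

*Key words and phrases:* $\mathbb L_2$-boosting, consistency, dependent inputs, functional ANOVA, lower bounds.

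## 1. Introduction

Functional ANOVA expansions split a model into main effects and interactions, and variance-based sensitivity analysis rests on them. For independent inputs the summands are mutually orthogonal (Hoeffding, 1948). For dependent inputs only a hierarchical orthogonality is imposed (Stone, 1994; Hooker, 2007; Chastaing, Gamboa and Prieur, 2012). The basis functions then depend on the unknown input law and must be estimated.

Champion, Chastaing, Gadat and Prieur (2013), hereafter CCGP, estimate this basis on one sample and run $\mathbb L_2$-boosting on a second. Their main theorem, which we quote from the arXiv version, extends Bühlmann (2006). It assumes $\log p=O(n^{1-\xi})$, pairwise Gram determinants of order at least $n^{-\vartheta}$, a bounded $\ell_1$ norm, and $q>4/\xi$ noise moments. It gives consistency, without a rate, when $\vartheta<\xi/2$.

For a known dictionary, rates are available under sparse eigenvalue conditions (Kueck, Luo and Spindler, 2016), for modified greedy algorithms (Barron et al., 2008; Stankewitz, 2024), and without noise (Klusowski and Siegel, 2025). We know of no necessary and sufficient condition for consistency in the model of CCGP.

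This leads to a natural question: is boosting consistent whenever consistent estimation is possible at all? We show that it is when the $\ell_1$ norm $B$ is bounded, as in CCGP. When $B$ grows it is not: the sample size it needs is larger by exactly a factor $\log B$. A median of three runs removes that factor.

Three ideas are borrowed.

- To compare empirical and true norms, we use the level sets of Haviv and Regev (2015) and entropic descent, which Burstein, Iosevich and Krause (2026) applied to restricted isometries.
- Combining a few independent learners to remove a logarithm is known in classification (Aden-Ali et al., 2024; Høgsgaard, Larsen and Mathiasen, 2024; Rawal and Zhivotovskiy, 2026) and for interpolators in regression (Høgsgaard, Larsen and Zou, 2026).
- Our lower bound for boosting exploits unobserved points, as Høgsgaard, Larsen and Ritzert (2023) do for AdaBoost. They use an adversarial weak learner, whereas here the selection is exactly greedy.

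Section 2 describes the estimator. Section 3 gives the sufficient conditions, and Section 4 shows that they are necessary. Section 5 concludes, and the proofs are in the Appendix.

## 2. Estimation of the decomposition

### 2.1 Notation

We observe independent copies of $(\mathbf X,Y)$, where $\mathbf X=(X_1,\dots,X_p)$, $p\ge2$, and $Y=f(\mathbf X)+\varepsilon$. The law of $\mathbf X$ is $P$, and $\|\cdot\|$ is the norm of $L^2(P)$. There are two independent samples $\mathcal O_1$ and $\mathcal O_2$, each of size $n$. The empirical measure, inner product and norm of $\mathcal O_2$ are $P_n$, $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$.

### 2.2 The hierarchical dictionary

For each $i$, a known system $1,\psi^i_1,\dots,\psi^i_L$ is orthonormal for the law of $X_i$. For $i\ne j$, let $A^{ij}$ be the Gram matrix of $(\psi^i_1,\dots,\psi^i_L,\psi^j_1,\dots,\psi^j_L)$, and let $V_{ij}$ be the span of these functions and the constants. Write $\Pi_{ij}$ for the orthogonal projection onto $V_{ij}$.

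The dictionary $(\phi_a)$ consists of the main effects $\psi^i_l$ and the interactions
$$\psi^i_l\psi^j_{l'}-\Pi_{ij}(\psi^i_l\psi^j_{l'}),\qquad i<j .$$
We call its elements atoms. As in CCGP, interactions have order two.

### 2.3 The two-step procedure

**Step 1.** Replace $\Pi_{ij}$ by the least squares projection $\hat\Pi_{ij}$ computed on $\mathcal O_1$. This gives atoms $\hat\phi_a$ that satisfy the empirical orthogonality constraints of CCGP. Main effects are unchanged.

**Step 2.** Fix $\gamma\in(0,1]$ and set $G_0=0$. Given $G_k$, choose any $a$ maximizing $|\langle Y-G_k,\hat\phi_a\rangle_n|$, and set
$$G_{k+1}=G_k+\gamma\langle Y-G_k,\hat\phi_a\rangle_n\,\hat\phi_a .$$

We also consider $G_k^{\rm med}$, the pointwise median of three copies of $G_k$ computed from the same $\mathcal O_1$ and three independent copies of $\mathcal O_2$.

## 3. Consistency of the estimator

### 3.1 Assumptions

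The numbers $L\ge1$, $M\ge2$, $\gamma\in(0,1]$ and $\Gamma\in(1,2)$ are fixed. The numbers $p$, $\kappa\ge1$ and $B\ge1$ may depend on $n$.

- $\mathbf{(H_b)}$ $|\psi^i_l|\le M$, and all eigenvalues of the matrices $A^{ij}$ are at least $1/\kappa$.
- $\mathbf{(H_\gamma)}$ $\gamma\|\phi_a\|^2\le\Gamma$ for all $a$.
- $\mathbf{(H_\varepsilon)}$ $\mathbb E(\varepsilon\mid\mathbf X)=0$ and $\mathbb E\varepsilon^2\le1$.
- $\mathbf{(H_s)}$ $f=\sum_a\beta_a\phi_a$, with $\sum_a|\beta_a|\le B$ and $\|f\|\le1$.

Let $\mathcal M_n$ be the class of models satisfying these assumptions. An estimator $\hat f$ is *consistent* if $\|\hat f-f\|\to0$ in probability, uniformly over $\mathcal M_n$. All $O_P$ bounds are uniform in the same sense.

These assumptions cover the setting of CCGP. The eigenvalues of $A^{ij}$ are $1\pm\varrho_l$, where the $\varrho_l$ are canonical correlations, so
$$\det A^{ij}=\prod_l(1-\varrho_l^2)\le2\lambda_{\min}(A^{ij}).$$
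Their determinant condition therefore gives $\kappa=O(n^\vartheta)$. The bounds $1$ on $\|f\|$ and $\mathbb E\varepsilon^2$ only fix the scale of $Y$.

Assumption $\mathbf{(H_\gamma)}$ holds for atoms of unit norm, which is how the proof of CCGP treats them. It also holds whenever $\gamma M^2\le\Gamma$. A condition of this kind is natural, since a step increases the residual when $\gamma\|\hat\phi_a\|_n^2>2$.

Throughout, we put
$$\zeta=\sqrt{\frac{\kappa\log p}{n}},\qquad \nu=1-\frac\Gamma2,\qquad \tau=\frac{\nu}{\nu+4}.$$

### 3.2 Main results

**Theorem 1.** *If $\zeta\to0$, then $\max_a\|\hat\phi_a-\phi_a\|=O_P(\zeta)$.*

Under the assumptions of CCGP this rate is $n^{(\vartheta-\xi)/2}$, in place of their $n^{\vartheta-\xi/2}$.

**Theorem 2 (One run).** *If $\zeta\to0$ and $B^2\le k\le\zeta^{-2}$, then*
$$\|G_k-f\|^2=O_P\Big((B^2/k)^\tau+\zeta\sqrt k+k\zeta^2\log(1/\zeta)\Big).$$
*In particular, if*
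$$\kappa B^2\log(eB)\log p=o(n),\tag{3.1}$$
*then $G_k$ is consistent for $k=\lceil B/(\zeta\sqrt{\log(1/\zeta)})\rceil$.*

**Theorem 3 (Median of three runs).** *If $\zeta\to0$ and $B^2\le k\le\zeta^{-2}$, then*
$$\|G_k^{\rm med}-f\|^2=O_P\Big((B^2/k)^\tau+\zeta\sqrt k\Big).$$
*In particular, if*
$$\kappa B^2\log p=o(n),\tag{3.2}$$
*then $G_k^{\rm med}$ is consistent for $k=\lceil B/\zeta\rceil$.*

*Sketch of proof.* CCGP compare the empirical algorithm with a population one, at a cost exponential in $k$. We instead analyse the algorithm directly on $\mathcal O_2$. This shows that $\|G_k-f\|_n$ is small and that the coefficients of $G_k$ have $\ell_1$ norm $O_P(\sqrt k)$. We pass to $L^2(P)$ only once, at the end. That passage costs a logarithm for one run and none for the median.

## 4. Optimality of the conditions

Below, $\kappa_0$ is a constant depending only on $\Gamma$.

**Theorem 4 (All estimators).** *Let $p\ge4$ and $\kappa\ge\kappa_0$. For every estimator $\hat f$ based on $n$ observations, there is a model in $\mathcal M_n$ under which*
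$$\mathbb P\Big(\|\hat f-f\|^2\ge c\min\{1,\ \kappa B^2\log p/n\}\Big)\ge\frac18 ,$$
*where $c>0$ depends only on $\Gamma$. This holds even if $P$ is known and $\varepsilon=0$.*

**Theorem 5 (All stopping times).** *Let $L=1$, $\kappa\ge\kappa_0$ and $p\ge B$. Suppose that (3.2) holds and that $n=O(\kappa B^2\log(eB)\log p)$. Then there are $c>0$ and models in $\mathcal M_n$ under which*
$$\mathbb P\Big(\inf_{k\ge0}\|G_k-f\|\ge c\Big)\to1 .$$

**Corollary.** *Let $L=1$, $\kappa\ge\kappa_0$ and $p\ge\max(4,B)$.*

1. *A consistent estimator exists if and only if (3.2) holds.*
2. *Some stopping rule, deterministic or data-driven, makes $G_k$ consistent if and only if (3.1) holds.*

*Proof.* The first statement follows from Theorems 3 and 4, and sufficiency in the second is Theorem 2. If (3.1) fails, pass to a subsequence on which $n=O(\kappa B^2\log(eB)\log p)$ and $\kappa B^2\log p/n$ either tends to zero or stays bounded below. Then apply Theorem 5 or Theorem 4, respectively. $\square$

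**Remark 1.** Suppose that $\log p\asymp n^{1-\xi}$, $\kappa\asymp n^\vartheta$ and $B\asymp n^\alpha$, with $p\ge4$ and $\kappa\ge\kappa_0$. For every $L$, Theorems 2 and 4 give the exact range
$$\vartheta+2\alpha<\xi .$$
Inside it, any $k\asymp n^\varrho$ with $2\alpha<\varrho<\xi-\vartheta$ gives a polynomial rate. Outside it, no estimator is consistent. CCGP cover $\alpha=0$ and $\vartheta<\xi/2$.

**Remark 2.** The examples in Theorems 4 and 5 also satisfy $\det A^{ij}\ge1/\kappa$. Their inputs are discrete, but they can be given a Lebesgue density by adding small independent uniform variables and taking step functions for the $\psi^i_l$.

**Remark 3.** The noise in Theorem 5 has a variance that depends on $\mathbf X$. It is needed only for very late stopping times. With $\varepsilon=0$, the same proof bounds the infimum over $k\le\zeta^{-2}$.

## 5. Conclusions and perspectives

The consistency of the two-step procedure is governed by (3.1), and that of the statistical problem by (3.2). The two conditions coincide for bounded $B$.

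Some questions remain. We do not claim that the exponent $\tau$ is optimal. Theorem 5 is proved for $L=1$, and its late stopping times are not treated under noise independent of the inputs. Finally, the median is generally outside the span of the dictionary, so it estimates $f$ without providing a decomposition.

## 6. Appendix

### 6.1 Notation and a standard bound

The letters $c$ and $C$ denote positive constants that may change from line to line. Let $\mathcal F$ be a symmetric family of $D\ge2$ functions. Suppose that $\varphi(x,\cdot)$ is $F(x)$-Lipschitz and vanishes at $0$. Symmetrization, the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) and the maximal inequality for Rademacher sums give
$$\mathbb E\sup_{g\in\operatorname{conv}\mathcal F}\big|(P-P_n)\varphi(\cdot,g)\big|\le\frac Cn\Big(\log D\ \ \mathbb E\max_{g\in\mathcal F}\sum_{i\le n}F(x_i)^2g(x_i)^2\Big)^{1/2}.\tag{6.1}$$
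Here the observation $x$ may include the noise.

### 6.2 Proof of Theorem 1

Fix a pair $(i,j)$. Applying $(A^{ij})^{-1/2}$ to the $\psi$'s and adjoining the constant gives an orthonormal basis $e=(e_0,\dots,e_{2L})$ of $V_{ij}$, bounded by $C\sqrt\kappa$. Hence
$$\|v\|_\infty\le C\sqrt\kappa\,\|v\|\qquad(v\in V_{ij}).\tag{6.2}$$
Each product $\psi^i_l\psi^j_{l'}$ has norm at most $M$. Every atom therefore satisfies $\|\phi_a\|\le M$ and $\|\phi_a\|_\infty\le C\sqrt\kappa$.

Consider any product of two functions taken among the $e_l$ and the atoms of this pair. It is bounded by $C\kappa$ and has variance at most $C\kappa$. There are at most $Cp^2$ such products over all pairs. Let $t\ge1$ with $t\zeta^2\le c$. By Bernstein's inequality, with probability at least $1-Cp^{-t}$, all their empirical means on both samples are within $C\sqrt t\,\zeta$ of their expectations.

On this event, the empirical Gram matrices of $e$ have eigenvalues in $[1/2,2]$. For an interaction, $\hat\phi_a-\phi_a=-\hat\Pi_{ij}\phi_a$. The coordinates of $\hat\Pi_{ij}\phi_a$ are obtained by applying the inverse empirical Gram matrix to the $\mathcal O_1$-mean of $e\phi_a$, whose expectation is zero. Thus
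$$\|\hat\phi_a-\phi_a\|+\|\hat\phi_a-\phi_a\|_n\le C\sqrt t\,\zeta ,\tag{6.3}$$
which proves the theorem. $\square$

Taking $t=1/\zeta$ also shows that, with probability tending to one, for all $a$,
$$\|\hat\phi_a\|\le C,\qquad\|\hat\phi_a\|_\infty\le C\sqrt\kappa,\qquad\gamma\|\hat\phi_a\|_n^2\le2-\nu .\tag{6.4}$$
The first two properties depend only on $\mathcal O_1$.

### 6.3 Proof of Theorem 2

Put
$$r_k=Y-G_k,\qquad\rho_k=\max_a|\langle r_k,\hat\phi_a\rangle_n|,\qquad t_k=\gamma\sum_{j<k}\rho_j .$$
The coefficients of $G_k$ have $\ell_1$ norm at most $t_k$. The first lemma adapts the argument of DeVore and Temlyakov (1996).

**Lemma 1.** *Assume $\gamma\|\hat\phi_a\|_n^2\le2-\nu$ for all $a$. Then $\|r_k\|_n$ is nonincreasing, and*
$$\gamma\sum_j\rho_j^2\le\|Y\|_n^2/\nu,\qquad t_k\le C\sqrt k\,\|Y\|_n .$$
*Moreover, if $\bar f$ is a combination of the $\hat\phi_a$ whose coefficients have $\ell_1$ norm at most $R$, then*
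$$E_k:=\|r_k\|_n^2-\|Y-\bar f\|_n^2\le C\|Y\|_n^{2-2\tau}(R^2/k)^\tau .$$

*Proof.* Expanding the square gives $\|r_{j+1}\|_n^2\le\|r_j\|_n^2-\nu\gamma\rho_j^2$. The first assertions follow by summation and Cauchy–Schwarz.

We may assume $E_k>0$, so that $E_j>0$ for $j\le k$. With $R_j=R+t_j$,
$$E_j\le2\langle r_j,\bar f-G_j\rangle_n\le2\rho_jR_j .$$
It follows that
$$E_{j+1}\le E_j\Big(1-\frac\nu2\,\frac{\gamma\rho_j}{R_j}\Big),\qquad R_{j+1}=R_j\Big(1+\frac{\gamma\rho_j}{R_j}\Big).$$
Hence $E_jR_j^{\nu/2}$ is nonincreasing, and $R_k^2\le R^2(E_0/E_k)^{4/\nu}$.

Next, $x_j=E_j/R_j^2$ satisfies $x_{j+1}\le x_j(1-\nu\gamma x_j/4)$, so $x_k\le4/(\nu\gamma k)$. Combining the two bounds gives $E_k^{1+4/\nu}\le CR^2E_0^{4/\nu}/k$. Finally, $E_0\le\|Y\|_n^2$. $\square$

The second lemma compares the two norms. Its proof uses the $L^2$ bound on the functions to obtain the logarithm of $n/(\kappa\ell)$ rather than that of $n/\ell$.

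**Lemma 2.** *Let $\ell\ge1$, and let $\mathcal F$ be a symmetric family of at most $e^\ell$ functions with $|g|\le1$ and $\|g\|^2\le1/\kappa$. If $\omega=\sqrt{\kappa\ell/n}\le1/2$, then*
$$\mathbb E\sup_{g\in\operatorname{conv}\mathcal F}\big(\|g\|^2-C\|g\|_n^2\big)\le C\,\frac\ell n\log\frac1\omega .$$

*Proof.* Choose $J$ with $\omega/2<2^{-J}\le\omega$, and put $T=3\cdot2^{-J}$. Take $2n$ independent points $x_i$, and let $\Sigma=\max_{g\in\mathcal F}\sum_{i\le2n}g(x_i)^2$. The inequality $e^y\le1+2y$ on $[0,1]$ and the exponential maximal inequality give
$$\mathbb E\Sigma\le\ell+4n/\kappa\le5\ell/\omega^2 .$$

*Small values.* The map $y\mapsto\min(y^2,T^2)$ is $2T$-Lipschitz. By (6.1),
$$\mathbb E\sup_g(P-P_n)\min(g^2,T^2)\le C\ell/n .$$

*Large values.* Let $I$ contain one index from each pair $\{i,n+i\}$, chosen uniformly and independently. By Jensen's inequality and exchangeability, it remains to show that
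$$\mathbb E\sup_g\Big(\sum_{i\le2n}g(x_i)^2\mathbf 1_{|g(x_i)|\ge T}-C\sum_{i\in I}g(x_i)^2\Big)\le C\ell\log\frac1\omega .\tag{6.5}$$
Condition on the $2n$ points. Write $g=g_w=\sum_aw_ag_a$, where $w$ is a probability vector on $\mathcal F$. We approximate $w$ by a vector $v$, initially uniform, in stages $j=1,\dots,J$.

At stage $j$, let $A_j=\{i:|g(x_i)|\ge3\cdot2^{-j}\}$. For $i\in A_j$, a function drawn from $w$ has modulus at least $2^{-j}$ at $x_i$ with probability at least $2\cdot2^{-j}$. So there is a list of $2^j$ functions of $\mathcal F$ such that the set
$$C_j=\{i:\text{some listed function has modulus}\ge2^{-j}\text{ at }x_i\}$$
contains at least half of $A_j$. For any such list, $|C_j|\le8^j\Sigma$.

While some $i\in C_j$ has $|g_v(x_i)-g(x_i)|>2^{-j}$, multiply each $v_a$ by $\exp(\pm2^{-j}g_a(x_i))$ and renormalize. The sign is that of $g(x_i)-g_v(x_i)$. By Hoeffding's lemma, each update lowers the relative entropy $\mathrm{KL}(w\|v)$ by at least $4^{-j}/2$. If stage $j$ makes $N_j$ updates, then
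$$\sum_j4^{-j}N_j\le2\ell .$$
At the end of the stage, set $S_j=\{i\in C_j:|g_v(x_i)|\ge2\cdot2^{-j}\}$. Then
$$A_j\cap C_j\subset S_j\subset\{i:|g(x_i)|\ge2^{-j}\}.$$

The *record* of stage $j$ consists of the list and the multiset of signed indices used in the updates. Updates commute, so the first $j$ records determine $S_j$. Give a record the cost
$$\chi_j=2^j\ell+3N_j\log(1/\omega)+4\omega^38^j\Sigma .$$
For a fixed list, the sum of $\omega^{3N_j}$ over all multisets is $(1-\omega^3)^{-2|C_j|}\le e^{4\omega^3|C_j|}$. Hence the sum of $e^{-\chi_j}$ over all records of stage $j$ is at most $1$.

For a fixed set $S$, checking each pair separately shows that $\mathbb E_I\exp(|S|/4-|S\cap I|)\le1$. Therefore
$$\Delta_j=\sup\Big(|S_j|/4-|S_j\cap I|-\sum_{j'\le j}\chi_{j'}\Big)_+,$$
where the supremum runs over all sequences of records, satisfies $\mathbb E_I\Delta_j\le1$. For every $g$,
$$|A_j|\le2|S_j|\le8\Big(\#\{i\in I:|g(x_i)|\ge2^{-j}\}+\sum_{j'\le j}\chi_{j'}+\Delta_j\Big).$$
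Multiply by $4^{-j}$ and sum over $j$. The first sum in (6.5) is at most $36\sum_j4^{-j}|A_j|$. Also,
$$\sum_j4^{-j}\mathbf 1_{|y|\ge2^{-j}}\le\tfrac43y^2,\qquad\sum_j4^{-j}\chi_j\le C\ell\log(1/\omega)+16\,\omega^2\Sigma .$$
Taking expectations proves (6.5). $\square$

We now prove Theorem 2. Let $\bar f=\sum_a\beta_a\hat\phi_a$ and $\lambda=\max_a|\langle\varepsilon,\hat\phi_a\rangle_n|$. Condition on $\mathcal O_1$ and apply (6.1) with $F=|\varepsilon|$. Together with (6.4), this gives $\lambda=O_P(\zeta)$. By (6.3), $\|f-\bar f\|_n=O_P(B\zeta)$. Since $\|Y\|_n=O_P(1)$, Lemma 1 gives $B+t_k=O_P(\sqrt k)$.

The identity
$$\|G_k-f\|_n^2=E_k+\|f-\bar f\|_n^2+2\langle\varepsilon,G_k-\bar f\rangle_n$$
and Lemma 1 now yield
$$\|G_k-f\|_n^2=O_P\big((B^2/k)^\tau+\zeta\sqrt k\big).\tag{6.6}$$

The function $G_k-f$ lies in $(B+t_k)\operatorname{conv}\mathcal F_0$, where $\mathcal F_0=\{\pm\phi_a,\pm\hat\phi_a\}$. Conditionally on $\mathcal O_1$, apply Lemma 2 to $\mathcal F_0/(C\sqrt\kappa)$ with $\ell=C\log p$. This gives
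$$\|G_k-f\|^2\le C\|G_k-f\|_n^2+O_P\big(k\zeta^2\log(1/\zeta)\big),$$
which proves the bound.

Finally, $\log(1/\zeta)=\log B+\log(1/(B\zeta))$. So (3.1) implies $B^2\zeta^2\log(1/\zeta)\to0$, and all three terms vanish for the stated $k$. $\square$

### 6.4 Proof of Theorem 3

Put $u=G_k-f$ and fix $\eta>0$. By (6.6), there are deterministic numbers
$$\Delta^2=O\big((B^2/k)^\tau+\zeta\sqrt k\big),\qquad R=O(\sqrt k)$$
such that, for large $n$, the event $\mathcal A=\{\|u\|_n\le\Delta,\ B+t_k\le R\}$ has probability at least $1-\eta$.

Condition on a sample $\mathcal O_1$ satisfying the first two bounds of (6.4). Define the bounded function $F(x)=\mathbb E[|u(x)|\mathbf 1_{\mathcal A}]$, which does not depend on $\mathcal O_2$. By Cauchy–Schwarz and (6.1),
$$\begin{aligned}
\|F\|^2=\mathbb E\big[\mathbf 1_{\mathcal A}P(|u|F)\big]&\le\Delta\,\mathbb E\|F\|_n+\mathbb E\sup_{g\in R\operatorname{conv}\mathcal F_0}(P-P_n)(|g|F)\\
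&\le(\Delta+CR\zeta)\,\|F\|.
\end{aligned}$$
Thus $\|F\|\le\Delta+CR\zeta$.

Any three real numbers satisfy $\operatorname{med}(u_1,u_2,u_3)^2\le\sum_{i<j}|u_i||u_j|$. The three runs are conditionally independent, so, with $\mathcal A_i$ the event for run $i$,
$$\mathbb E\big[\mathbf 1_{\mathcal A_1\cap\mathcal A_2\cap\mathcal A_3}\|G_k^{\rm med}-f\|^2\big]\le3\|F\|^2 .$$
Markov's inequality and $k\zeta^2\le\zeta\sqrt k$ finish the proof. $\square$

### 6.5 Proof of Theorem 4

First let $L=1$, and take for $\psi^i_1$ the standardized input. Fix a small $\varrho>0$ depending on $\Gamma$, and put $v=\varrho(1-\varrho)$ and $\delta=C_1\kappa^{-1/2}$.

Let $T\in\{0,1\}$ with $\mathbb P(T=0)=\varrho$, and let $A\subset\{T=0\}$ have probability
$$\pi=c_1\min\{\log p/n,\ \delta^2/B^2\}\le\delta^2v .$$
For $j\le J=\lfloor p/2\rfloor$, let $S_j$ and $h_j$ be further independent random signs. Define the inputs
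$$X_j=S_jT,\qquad X_j'=X_j+\delta T+h_j\mathbf 1_A .$$
If $p$ is odd, add one independent sign.

Within a pair, $1-\operatorname{corr}^2\ge cv\delta^2$. Across pairs, correlations are $O(\delta^2)$. The standardized inputs are bounded by $2$, and their pairwise products have second moment $1+O(\varrho+\delta)$. So $\mathbf{(H_b)}$ and $\mathbf{(H_\gamma)}$ hold once $C_1$, and then $\kappa_0$, are large enough.

Since $X_jX_j'=T+\delta X_j$, the interaction $\phi_j$ of pair $j$ is a multiple of the residual of $T$ after projection. Explicitly,
$$\phi_j=c_2\,\frac{\pi(T-\mathbb ET)-\delta v\,h_j\mathbf 1_A}{\delta^2v+\pi},$$
where $c_2\in[1/2,2]$ does not depend on $j$. Hence $\|\phi_j\|^2\le4\pi/\delta^2$, and $\|\phi_j-\phi_{j'}\|^2\ge c\pi/\delta^2$ for $j\neq j'$. For small $c_1$, the functions $f_j=B\phi_j$ satisfy $\mathbf{(H_s)}$, and
$$\|f_j-f_{j'}\|^2\ge c\min\{1,\kappa B^2\log p/n\}.$$

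Draw $j$ uniformly and observe $Y=f_j(\mathbf X)$. The responses depend on $j$ only through the signs $h_j$ at the $N$ observations that fall in $A$. For small $c_1$, Markov's inequality gives $N\le\log_2(J-1)$ with probability at least $1/2$. In that case, another index has the same signs at these observations with probability
$$1-(1-2^{-N})^{J-1}\ge1/2 .$$
Given the data, $j$ is uniform among the compatible indices. So every rule for identifying $j$ errs with probability at least $1/8$. An estimator within half the minimal distance of $f_j$ would identify $j$, which proves the claim.

For $L>1$, encode $L-1$ extra independent signs in each input and use them as the remaining basis functions. The assumptions and the functions $\phi_j$ are unaffected. $\square$

### 6.6 Proof of Theorem 5

We build a target that is constant on a set $Z$ of rare points. Boosting is forced to fit this constant with functions that sum to zero over $Z$. The fit therefore has large spikes at the unobserved points of $Z$.

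**Step 1: the model.** The hypotheses force $B\to\infty$. Let $m$ be the largest power of two not exceeding $B^{1/10}$, and put
$$\mu=\log m,\qquad s=2\lfloor\tfrac18\log_2p\rfloor,\qquad\delta=C_1\kappa^{-1/2},\qquad\pi=sm\mu/n .$$
By (3.2), $\pi=o(\delta^2)$. The probability space consists of a *bulk* and of the following points:

- the set $Z=\{1,\dots,s\}\times\mathbb F_2^{\log_2m}$, made of $s$ blocks of $m$ points, each point having mass $\mu/n$;
- a point $z_0$ of mass $\pi/m$;
- a set $Z'$ of $s$ points, each of mass $1/n$.

Write $W=\{z_0\}\cup Z'$. Let $\mathcal H$ be the set of functions on $Z$ of the form $(i,x)\mapsto\sigma_i(-1)^{y\cdot x}$, with $\sigma\in\{\pm1\}^s$ and $y\in\mathbb F_2^{\log_2m}$, whose sum over $Z$ is zero. Extending functions by zero, define
$$\mathcal G=\{h+w:\ h\in\mathcal H,\ w:W\to\{\pm1\}\},\qquad g_*=\frac14\Big(\mathbf 1_{z_0}-\frac1{2m}\mathbf 1_Z\Big).$$

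On the bulk, draw $z\in Z$ and $\lambda\in\{0,\pm\delta/m\}$ independently and uniformly. Given these, draw independent symmetric variables $T_g\in\{0,\pm1\}$, for $g\in\mathcal G\cup\{g_*\}$, with
$$\mathbb P(T_g\ne0\mid z,\lambda)=q_g(z,\lambda):=\tfrac23+\lambda\big(g(z)/\delta-\tfrac23\big).$$
Set $T_g=0$ off the bulk. Each $g$ gives a pair of inputs
$$X_g=T_g,\qquad X_g'=T_g+\delta T_g^2+g .$$
This uses at most $4m4^s+2\le p$ inputs. The remaining inputs are independent signs on the bulk and vanish elsewhere; each counts as a pair of its own. The $\psi^i_1$ are the standardized inputs, and they are bounded by $2$.

For $(X_g,X_g')$ we have $1-\operatorname{corr}^2\ge c\delta^2$. Inputs from different pairs have correlation $O(\delta^2)$, and their standardized product has second moment $1+o(1)$. Thus $\mathbf{(H_b)}$ holds for a suitable absolute constant $C_1$.

The identity $X_gX_g'=(X_g'-X_g-g)/\delta+\delta X_g$ shows that the interaction of pair $g$ is
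$$\phi_g=-K_g(g-\Pi g),\qquad K_g=K(1+O(\pi)),$$
where $\Pi$ is the projection for that pair and $K\asymp\sqrt\kappa$ does not depend on $g$. Define $b$ by
$$K^2\pi=m/b^2 .$$
The hypotheses give $cB/\sqrt{\log B}\le b\le CB$. In particular $\|\phi_g\|\to0$, and $\mathbf{(H_\gamma)}$ holds.

Take $f=-b\phi_{g_*}$, and let $\varepsilon$ be an independent sign times $\sqrt{n/s}\,\mathbf 1_{Z'}$. Multiplying $Y$ by a small constant puts the model in $\mathcal M_n$. Since this multiplies every $G_k$ by the same constant, we omit it.

**Step 2: the samples.** Let $N_z$ count the observations of $\mathcal O_2$ at the point $z$. With probability tending to one:

- **(a)** on both samples, the empirical masses of $Z$, $\{z_0\}$ and $Z'$ are $1+o(1)$ times their true masses;
- **(b)** at most $2s$ points of $Z$ have $N_z=0$, and at least $s/2$ blocks contain such a point;
- **(c)** $\sum_{z\in Z,\,N_z\ge1}1/N_z\le(1+o(1))\,sm/\mu$;
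- **(d)** at least $s/3$ points of $Z'$ have $N_z=1$, and $\sum_{z\in Z'}N_z^2\le4s$.

Indeed, the total variation distance between the binomial law $\mathrm{Bin}(n,q)$ and the Poisson law of mean $nq$ is at most $q$ (Barbour and Hall, 1984). So the counts are within $3\pi$ of independent Poisson variables. For these, (a), (b) and (d) follow from Chebyshev's inequality, since $s\to\infty$ and $e^{-\mu}=1/m$. Property (c) follows from Markov's inequality and $\mathbb E[|\mu/N_z-1|\mathbf 1_{N_z\ge1}]=O(\mu^{-1/2})$.

From now on we assume (a)–(d) and the event of Section 6.2 with $t=1/\zeta$.

Call the atoms $\hat\phi_g$, for $g\in\mathcal G\cup\{g_*\}$, *special*, and all other atoms *ordinary*. Ordinary atoms are bounded by an absolute constant, because ordinary interactions have Gram matrices with eigenvalues at least $1/2$.

The coordinates of $\hat\Pi g$ in the basis $e$ of Section 6.2 are $O(\sqrt\kappa\,\pi)$, since $|g|\le\mathbf 1_{Z\cup W}$. With (6.2), this gives
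$$-\hat\phi_g=Kg+v_g,\qquad\|v_g\|+\|v_g\|_n\le\iota,\qquad\|v_g\|_\infty\le CK\iota,\tag{6.7}$$
where $\iota=Cm/b^2$. The same bounds hold for $f/b-Kg_*$. In particular, $\|r_k\|_n\le\|Y\|_n\le2$.

By (b), choose a set $U$ containing one unobserved point in each of $s/2$ blocks. Expand $\mathbf 1_U-\frac1{2m}\mathbf 1_Z$ in characters on each block. It is the average over $y$ of functions $\sigma^y_i(-1)^{y\cdot x}$ with $|\sigma_i^y|\le1$. For $y=0$, half of the coefficients are $1/2$ and half are $-1/2$. So this function lies in $\operatorname{conv}\mathcal H$. Since $U$ is unobserved,
$$-\tfrac1{2m}\mathbf 1_Z\ \text{ coincides on }\mathcal O_2\text{ with an element of }\operatorname{conv}\mathcal H .\tag{6.8}$$

**Step 3: one iteration.** Define
$$\rho_k^W=K\max_w\langle r_k,w\rangle_n,\qquad\rho_k^Z=K\max_{h\in\mathcal H}\langle r_k,h\rangle_n,\qquad Q_k=\|r_k\mathbf 1_{W^c}\|_n^2 ,$$
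where $w$ ranges over the sign functions on $W$. By (6.7),
$$\rho_k\ge\rho_k^W+\rho_k^Z-2\iota .\tag{6.9}$$
The coefficient added at step $k$ has modulus $c_k=\gamma\rho_k$.

Suppose that $\hat\phi_g$ is selected, with $g\in\mathcal G$. Up to sign it equals $K(h+w)+v$, with $\|v\|_n\le\iota$, and (6.9) forces $K\langle r_k,h\rangle_n\ge\rho_k^Z-4\iota$. Its squared empirical norm is at most $C\iota$, and $c_k\le1$. Expanding $Q_{k+1}$ gives
$$Q_{k+1}\le Q_k-2c_k\rho_k^Z+C\iota c_k .\tag{6.10}$$

Suppose that $\hat\phi_{g_*}$ is selected. By (6.8), $\rho_k\le\frac14(\rho_k^W+\rho_k^Z)+2\iota$. With (6.9), this gives
$$\rho_k\le4\iota .\tag{6.11}$$
Then $\rho_k^Z\le6\iota$, and (6.10) holds again.

Finally, every ordinary atom $\hat\phi$ satisfies
$$|\langle r_k\mathbf 1_W,\hat\phi\rangle_n|\le C\rho_k^W/K\le\tfrac\nu4\rho_k+\iota ,\tag{6.12}$$
provided $\kappa_0$ is large. If such an atom is selected, (6.4) and (6.12) give
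$$Q_{k+1}\le Q_k-\tfrac\nu2c_k\rho_k+2\iota c_k .\tag{6.13}$$

Let $\bar k=\lceil b^2m\rceil$. Lemma 1 gives $t_{\bar k}\le Cb\sqrt m$, so $\iota t_{\bar k}=o(1/m)$. Hence
$$Q_0=\frac{1+o(1)}{64m},\qquad Q_{k'}\le Q_k+o(1/m)\quad(k\le k'\le\bar k).\tag{6.14}$$

**Step 4: fitting $z_0$ forces a fit on $Z$.** We have $f(z_0)=(1+o(1))bK/4$. Let $k_1$ be the first $k$ with $|(f-G_k)(z_0)|\le bK/8$. For $k<k_1$,
$$\|f-G_k\|\ge\frac{bK}8\sqrt{\pi/m}=\frac18 .$$
If $k_1>\bar k$, this settles all $k\le\bar k$, and we go to Step 6. Assume $k_1\le\bar k$. We claim that, for some constant $\eta>0$,
$$Q_{k_1}\le(1-\eta)Q_0 .\tag{6.15}$$

For $k<k_1$, the point $z_0$ and (6.9) give $\rho_k\ge1/(9b)$. So $\hat\phi_{g_*}$ is not selected, and Lemma 1 gives $t_{k_1}\le Cb$. All atoms are bounded by $CK$, so also $t_{k_1}\ge cb$.

Suppose that (6.15) fails for some $\eta\le1/4$. The constants in the rest of this step do not depend on $\eta$. By (6.14), $Q_k\ge Q_0/2$ for $k\le k_1$. Let $t'$ be the sum of the $c_k$ over the ordinary steps before $k_1$. Summing (6.10) and (6.13) gives
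$$t'\le(C\eta+o(1))\,b/m .$$

Consider a special step $k<k_1$. Cauchy–Schwarz and (6.14) give $\rho_k^W+\rho_k^Z\le C/b$, and hence $\rho_k\le C/b$. By (6.12), every ordinary atom then has $|\langle r_k\mathbf 1_{W^c},\hat\phi\rangle_n|\le C/b$. The noise vanishes off $W$, so (6.7) and (6.8) yield
$$\frac{Q_0}2\le Q_k=\langle r_k\mathbf 1_{W^c},f-G_k\rangle_n\le(b+t_k)(\rho_k^Z+2\iota)+\frac{Ct'}b .$$
For small $\eta$, this implies $\rho_k^Z\ge c/(bm)$.

The $c_k$ over these special steps sum to $t_{k_1}-t'\ge cb$. By (6.10), $Q_0-Q_{k_1}\ge c/m$. This contradicts the failure of (6.15) once $\eta$ is small enough, and the claim follows.

**Step 5: the error for $k_1\le k\le\bar k$.** Put $u=f-G_k$. We may assume $\|u\|\le1$. Write $\operatorname{av}$ for the average over $Z$. We first show that
$$\operatorname{av}(u)=-(1+o(1))\,\frac{bK}{8m}.\tag{6.16}$$
By (6.11), the coefficient of $\hat\phi_{g_*}$ in $G_k$ is at most $4\iota\bar k=O(m^2)=o(b)$ in modulus.

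*Case $\kappa>B$.* By (6.7), $f$ has the average stated in (6.16). Ordinary atoms have average $O(1)$. The atoms $\hat\phi_g$ with $g\in\mathcal G$ have average $O(K\iota)$, and $\hat\phi_{g_*}$ has average $O(K/m)$. Thus
$$|\operatorname{av}(G_k)|\le Cb\sqrt m\,(1+K\iota)+CmK=o(bK/m),$$
because $K\ge c\sqrt B$.

*Case $\kappa\le B$.* Write $u=u_0+\sum_g\alpha_gg$, where $u_0$ is a combination of the constant, the inputs, and products of two inputs from different pairs. Here $\alpha_{g_*}=(1+o(1))bK$, and $\operatorname{av}(g)=0$ for $g\in\mathcal G$. It suffices to show that $\operatorname{av}(u_0)=o(bK/m)$.

For real $\lambda$, evaluate the polynomial $u_0$ at $X_g'=\delta q_g(z,\lambda)$, with all other inputs equal to zero, and average over $z\in Z$. The result $R(\lambda)$ is a polynomial of degree at most two, and $R(1)=\operatorname{av}(u_0)$.

For $\lambda\in\{0,\pm\delta/m\}$, conditional independence shows that $R(\lambda)$ is the conditional mean of $u$ given the bulk and this value of $\lambda$. That event has probability at least $1/4$, so $|R(\lambda)|\le2$. Lagrange interpolation gives
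$$|R(1)|\le Cm^2/\delta^2=o(bK/m),$$
because $Km^3\le CB^{4/5}=o(b)$. This proves (6.16).

Now split $Z$ into observed and unobserved points. Cauchy–Schwarz, with (c) for the first part and (b) for the second, gives
$$|\operatorname{av}(u)|\le(1+o(1))\sqrt{\frac{Q_k}\pi}+\sqrt{\frac2{m\pi}}\,\|u\| .$$
Multiply by $\sqrt{m\pi}$ and use (6.14)–(6.16). We obtain
$$\tfrac18\le\tfrac18\sqrt{1-\eta}+\sqrt2\,\|u\|+o(1),$$
so $\|u\|\ge c$, uniformly in $k$.

Steps 1–5 remain valid with $\varepsilon=0$, and $\zeta^{-2}\asymp b^2\mu=o(\bar k)$. This justifies Remark 3.

**Step 6: the error for $k\ge\bar k$.** Let $Z''$ be the set of points of $Z'$ observed exactly once. On $\mathcal O_2$, the vector $\varepsilon\mathbf 1_{Z''}$ equals $\sqrt{n/s}=bK\sqrt\mu$ times an element of $\operatorname{conv}\mathcal G$. By (6.7), $f+\varepsilon\mathbf 1_{Z''}$ is therefore within $o(1)$, in empirical norm, of a combination of special atoms with $\ell_1$ norm $O(b\sqrt\mu)$.

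Since $b^2\mu/\bar k\to0$, Lemma 1 and (d) give, for all $k\ge\bar k$,
$$\|r_k\|_n^2\le\|r_{\bar k}\|_n^2\le\|\varepsilon\|_n^2-\frac{|Z''|}s+o(1)\le\|\varepsilon\|_n^2-\frac14 .$$
Again put $u=f-G_k$, so that $r_k=\varepsilon+u$. It follows that $|\langle\varepsilon,u\rangle_n|\ge1/8$. On the other hand, each point of $Z'$ has mass $1/n$, so (d) gives
$$|\langle\varepsilon,u\rangle_n|\le\frac1{\sqrt{ns}}\sum_{z\in Z'}N_z|u(z)|\le2\|u\| .$$
Hence $\|u\|\ge1/16$. All values of $k$ are now covered. $\square$
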